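\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Nef}{\mathsf{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\power}[1]{[\![#1]\!]}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The miniversal deformation of the affine Fukaya category}
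\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheridan's versality theorem recognizes the relative Fukaya category among the deformations of the affine Fukaya category that agree with it to first order. Under weaker hypotheses, and over any field, we determine the whole miniversal deformation. Its base is cut out by explicit binomial equations. The relative Fukaya category descends to one smooth component, and the rest of the family is a cocycle twist of it. For the Fermat quintic the base has $17$ irreducible components.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $X$ be a smooth complex projective variety, $D=\bigcup_{p\in P}D_p$ a simple normal crossings divisor supporting an ample divisor, and $U=X\setminus D$. Seidel's approach to homological mirror symmetry \cite{Sei02,Sei15} treats the relative Fukaya category of $(X,D)$ as a deformation of the affine Fukaya category $\mathcal F(U)$, and seeks to recognize it from finitely much data. The main theorem of \cite{She20} does so in characteristic zero. Suppose that the coefficient ring $R$ is `nice', and that the first-order classes $a_p$ of the components $D_p$ span the tangent space of the deformation problem. Then any deformation over $R$ whose first-order classes also span is the relative Fukaya category, up to an automorphism of $R$.

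For Calabi--Yau $X$, the spanning hypothesis is expected to fail once $H^2(U)\neq0$. Sheridan handles this by imposing a finite symmetry. Ganatra, Hanlon, Hicks, Pomerleano and Sheridan \cite[Proposition A.6]{GHHPS23} showed that, for nice rings, it is enough for $y\mapsto([a_p,y])_p$ to be injective on the extra directions. They also removed the assumption on the characteristic. Their version is the one used for Batyrev mirror pairs in \cite{GHHPS24}.

These results compare two deformations that agree to first order. They do not describe the space of all deformations, or the position of the relative Fukaya category in it. Friedman's theorem on degenerate K3 surfaces \cite[Theorem 5.10]{Fri83} suggests that this space is reducible; see \cite[\S1.4]{She20} and \cite{She18}. We compute it here for a large class of pairs.

\subsection{Standing notation and conventions}

The ground field $\Bbbk$ is arbitrary unless stated otherwise, and $\N$ contains $0$. Everything is graded by the grading datum $\{\Z\to G\to\Z/2\}$ of $U$, where $G/\Z=H_1(U;\Z)$ \cite[\S1.2]{She20}. Completions are taken degree by degree. We fix a full subcategory $\A\subset\mathcal F(U)$ and write $\HH^g=\HH^g(\A)$ for $g\in G$.

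Fix also a subsemigroup $\Delta$ of the even part of $G$. A \emph{base} is a quotient of $\Bbbk\power{x_1,\dots,x_n}$, with $\deg x_i\in\Delta$, by a proper closed homogeneous ideal. Homomorphisms of bases are graded and local. A \emph{deformation} over a base $(B,\fm)$ is a graded, possibly curved, $B$-linear $A_\infty$ structure on $\A\ct B$ that reduces to $\A$. An \emph{equivalence}, written $\sim$, is a possibly curved $A_\infty$ functor congruent to the identity modulo $\fm$. Applying a homomorphism $f$ to the coefficients of a deformation $\B$ gives its \emph{pullback} $f_*\B$. The tangent space is
\[T=\bigoplus_{g\in\Delta}\HH^{2-g}.\]

A deformation $\A_S$ over $S$ is \emph{versal} if the following holds for every surjection $B'\to B$ of finite-dimensional bases and every deformation $\B$ over $B'$: any pair consisting of $f:S\to B$ and an equivalence $f_*\A_S\sim\B|_B$ lifts to such a pair over $B'$. This is the usual notion \cite{Sch68}. It implies that every deformation over every base is equivalent to a pullback of $\A_S$. We say \emph{miniversal} if moreover the Kodaira--Spencer map $(\fm_S/\fm_S^2)^\vee\to T$ is bijective.

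\subsection{The relative Fukaya category}

Let $\Nef\subset\mathbb R^P$ be a rational polyhedral cone of effective semiample divisors supported on $D$. Assume that it has an ample class in its interior and contains a divisor homologous to $-K_X$. Let $M\subset H_2(X,U)=\Z^P$ be the dual monoid, which contains the basis vectors $u_p$. Put $R=\Bbbk\power{M}$, with monomials $r^w$ and $r_p=r^{u_p}$. Perutz and Sheridan \cite{PS} construct the relative Fukaya category as a deformation of $\mathcal F(U)$ over $R$ (for the gradings see \cite[\S1]{She25}). It restricts to a deformation $\A_R$ of $\A$. Our three theorems use nothing else about it.

\begin{defn}
The cone $\Nef$ is \emph{tame} if no $u_p$ is a sum of two non-zero elements of $M$, and there is $\lambda$ in the interior of $\Nef$ with the following property:
\begin{equation}\label{eq:tame}
\begin{gathered}
\text{if $w\in M\setminus0$ and $\deg r^w=\deg r_p$, then $\lambda(w)\ge\lambda(u_p)$,}\\
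\text{with equality only if $w$ is one of the $u_q$.}
\end{gathered}
\end{equation}
\end{defn}

Nice cones are tame, and so is the case $M=\N^P$, which includes smooth $D$. For transverse subvarieties of toric varieties, every sufficiently large cone is tame (Lemma \ref{lem:toric}). Our results therefore reach non-ambient K\"ahler classes, which were not accessible in \cite{She20}.

We allow bulk parameters. Let $\A^+$ be a deformation over $R^+=R\power{r_1,\dots,r_m}$ that restricts to $\A_R$, where $m\ge0$ and the new variables have degree $0$. In characteristic zero, the big relative Fukaya category \cite{She25} provides one for any classes $\beta_1,\dots,\beta_m\in H^2(X)$. Put $P^+=P\sqcup\{1,\dots,m\}$ and $M^+=M\times\N^m$. We require $\Delta$ to contain the degrees of the non-constant monomials of $R^+$.

If $\Nef$ is tame, the coefficient of $r_p$ in the structure maps of $\A^+$ is a cocycle for each $p\in P^+$. Its class $a_p\in T$ is the \emph{first-order class}. Put
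\[P'=\{p\in P^+:a_p\neq0\},\qquad Q=\Bbbk\power{t_p:p\in P'},\qquad \deg t_p=\deg r_p.\]

\subsection{Versality}

Let $\Lambda=\Z^d$ be a free quotient of $H_1(U;\Z)$. Every homogeneous object has a \emph{weight} in $\Lambda$; let $e_p$ be the weight of $r_p$. For $\xi\in V=\mathrm{Hom}(\Lambda,\Bbbk)$, multiplying each morphism of weight $g$ by $\xi(g)$ is a Hochschild cocycle. It defines the \emph{Euler class} $E_\xi\in\HH^1$. Let $E_1,\dots,E_d$ be the Euler classes of the coordinate functions. For variables $b_{kl}$ of degree $0$ and $g,h\in\Lambda$, put
\[z^{g\wedge h}=\prod_{1\le k<l\le d}(1+b_{kl})^{g_kh_l-g_lh_k}.\]

\begin{main}\label{thm:A}
Suppose that $\Nef$ is tame, and that:
\begin{itemize}
\item[(A1)] the $e_p$ with $p\in P'$ span $\Lambda\otimes\Bbbk$, and those that are non-zero in $\Lambda$ remain non-zero in $\Lambda\otimes\Bbbk$;
\item[(A2)] the $a_p$ with $p\in P'$ and the products $E_k\cup E_l$ with $k<l$ form a basis of $T$;
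\item[(A3)] the map $\bigoplus_{p\in P',\,e_p\ne0}e_p^\perp\to\HH^\bullet$, $(\xi_p)\mapsto\sum_pE_{\xi_p}\cup a_p$, is injective.
\end{itemize}
Then $\A$ has a miniversal deformation $\A_S$ over
\[S=Q\power{b_{kl}}\big/\big(t_p\,(z^{e_p\wedge g}-1):p\in P',\ g\in\Lambda\big).\]
Its restriction $\A_Q$ to $b=0$ pulls back to $\A^+$, up to equivalence, along a homomorphism $t_p\mapsto r_p+(\text{monomials with larger }\lambda)$. The family $\A_S$ is an explicit cocycle twist of $\A_Q$.
\end{main}

In characteristic zero we can take logarithms of the $1+b_{kl}$. Then $S$ is the completed coordinate ring of
\begin{equation}\label{eq:base}
\{(t,b)\in\Bbbk^{P'}\times\wedge^2V:\ t_p\cdot\iota_{e_p}b=0\ \text{ for all }p\}.
\end{equation}

\begin{rmk}
The hypothesis of Sheridan's theorem implies that of Theorem \ref{thm:A}, with $\Lambda=0$, $m=0$ and $\Delta$ as small as possible. So in his situation $\A$ is unobstructed, and $\A_R$ descends to a family over $\Bbbk\power{t_p}$ that is versal in the usual sense. There is no restriction on the base or on the first-order classes of the other deformation. The restriction on first-order classes is discussed in \cite[Remark 2.11]{She20}. We show in Lemma \ref{lem:sharp} that it cannot be removed without this descent.
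\end{rmk}

The proof passes through a result that allows arbitrary extra directions. Given a subspace $Y\subset\HH^2$, we say that $p\in P'$ \emph{detects} $y\in Y$ if
\[\deg r_p\ne0\qquad\text{and}\qquad[a_p,y]\notin\textstyle\sum_{q\ne p}[a_q,Y].\]
For a nice cone and $p\in P$, this just says $[a_p,y]\neq0$.

\begin{main}\label{thm:B}
Suppose that $\Nef$ is tame, that the $a_p$ with $p\in P'$ are linearly independent, and that their span has a finite-dimensional complement $Y\subset\HH^2$ in $T$. Let $\B$ be any deformation over $R$ whose first-order classes are $c_pa_p$, with $c_p\in\Bbbk^\times$ for $p\in P$.
\begin{itemize}
\item[(a)] Suppose that $\Nef$ is nice or $M=\N^P$, and that each non-zero $y\in Y$ is detected by some $p$. Then $\B\sim\psi_*\A^+$ for a homomorphism $\psi:R^+\to R$ that restricts to an automorphism of $R$.
\item[(b)] Suppose that each non-zero $y\in Y$ is detected by two different $p$. Then there is a deformation $\A_Q$ over $Q$, with first-order classes $a_p$, such that $\A^+$ and every such $\B$ are equivalent to pullbacks of $\A_Q$. For $\A^+$ the homomorphism has the form $t_p\mapsto r_p+(\text{monomials with larger }\lambda)$.
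\end{itemize}
\end{main}

Part (a) extends the obstruction argument of \cite{GHHPS23} to allow unobstructed extra directions, provided that they are bulk directions. The case $Y=0$, $m=0$ is Sheridan's completeness statement. The last remark of \cite[\S1.4]{She20} objects to bulk deformations because $H^2(X)\to H^2(U)$ need not be surjective. By (a), this does not matter when the remaining directions are detected.

Next we give a geometric criterion. Let $\Sigma_p$ be the normal circle bundle of $D_p\setminus\bigcup_{q\neq p}D_q$, mapped into $U$ by a tubular neighbourhood. Call $p\in P$ \emph{full} if $H^1(U)\to H^1(\Sigma_q)$ is injective for every $q\in P$ with $\deg r_q=\deg r_p$. In the two corollaries $K_X$ is trivial, so $G=\Z\oplus H_1(U;\Z)$. We take $\Delta=H_1(U;\Z)$ and $\Lambda=H_1(U;\Z)/\text{torsion}$, and superscripts refer to the $\Z$-grading. The family $\A_S$ is then also miniversal among ordinary $\Z$-graded deformations (Remark \ref{rmk:Z}).

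\begin{cor}\label{cor:geom}
Let $\operatorname{char}\Bbbk=0$, $K_X\cong\mathcal O_X$ and $H^1(X)=0$, and let $\Nef$ be tame. Suppose that:
\begin{itemize}
\item[(C1)] $H^2(U)=\im H^2(X)\oplus\wedge^2H^1(U)$;
\item[(C2)] the closed--open map $\CO:SH^k(U)\to\HH^k(\A)$ is bijective for $k=1,2$ and injective for $k=3$, and the $a_p$ with $p\in P$ are linearly independent modulo $\CO(H^2(U))$.
\end{itemize}
Take bulk classes $\beta_i$ that restrict to a basis of $\im H^2(X)$. If every $p$ is full, then Theorem \ref{thm:A} applies, and the miniversal base is \eqref{eq:base}. If the weights $e_p$ of the full $p$ span $\Lambda\otimes\Bbbk$, then Theorem \ref{thm:B}(b) applies.

If $\dim X\ge3$ and all $D_p$ are ample, then (C1) holds, every $p$ is full, and $\Nef=\mathbb R_{\ge0}^P$ is tame.
\end{cor}

The independence in (C2) follows from the rest of (C2) whenever $a_p$ is the image of the basic Reeb orbit around $D_p$. That identification is sketched in \cite[\S6.1]{She20}, and proved in the setting of \cite[Proposition 6.11]{GHHPS24}. We keep it as a hypothesis. In the following example all hypotheses can be checked.

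\begin{cor}\label{cor:fermat}
Let $\Bbbk=\C$ and $\nu\ge5$. Let $X\subset\mathbb{CP}^{\nu-1}$ be the Fermat hypersurface of degree $\nu$, let $D$ be the union of its coordinate hyperplane sections, and let $\A$ consist of the $\nu^{\nu-1}$ Lagrangian spheres of \cite{She15}. The miniversal base of $\A$ is the completion at $0$ of
\[\Big\{(t,b)\in\C^\nu\times\C^{\nu\times\nu}:\ b_{pq}=-b_{qp},\ \ \textstyle\sum_qb_{pq}=0,\ \ t_pb_{pq}=0\Big\}.\]
It is reduced and has $2^\nu-\nu-\binom{\nu}{2}$ irreducible components. The relative Fukaya category is the family over the component $b=0$.
\end{cor}

\begin{rmk}
One would like to prove that, for every Calabi--Yau pair satisfying (C2), the miniversal base is
\[\{(t,b)\in\Bbbk^P\times H^2(U):\ t_p\cdot\mathrm{Res}_{D_p}b=0\ \text{ for all }p\}.\]
Corollary \ref{cor:geom} gives this when $H^1(X)=0$, $\dim X\geq 3$ and the components are ample. We have not proved it when (C1) or fullness fails, as happens for the quartic K3 surface. In such cases we only have Theorem \ref{thm:B}.
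\end{rmk}

\subsection{Fixing the mirror map}

Sheridan's theorem determines the mirror map to first order. We find its exact ambiguity. Here weights are taken in $H_1(U;\Z)/\text{torsion}$. Given a homomorphism $f$ to a base $(B,\fm)$ and a character $\chi$ of this lattice with values in $1+\fm_0$, define $f^\chi(s)=\chi(g)f(s)$ for $s$ homogeneous of weight $g$.

\begin{main}\label{thm:C}
Let $\operatorname{char}\Bbbk=0$, and suppose that $\bigoplus_{g\in\Delta}\HH^{1-g}$ consists of Euler classes. Let $\mathcal C$ be the deformation $\A_S$ of Theorem \ref{thm:A} or the deformation $\A_Q$ of Theorem \ref{thm:B}. Then $f_*\mathcal C\sim f'_*\mathcal C$ if and only if $f'=f^\chi$ for some $\chi$.
\end{main}

\section{Versality}

\subsection{Coefficient ring}\label{subsec:ring}

Suppose that $\Nef$ is nice. By \cite[Lemmas 3.21 and 3.23]{She20}, each $u_p$ is indecomposable in $M$, and $r_p$ divides every monomial of $R$ of the same degree. Thus $\Nef$ is tame, for any $\lambda$ in its interior, and the $r_p$ have distinct non-zero degrees. If $M=\N^P$, then $\Nef$ is tame with $\lambda=\sum_pD_p$.

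From now on $\Nef$ is tame. By \eqref{eq:tame}, all $p\in P$ with $\deg r_p=0$ have the same value $\lambda(u_p)$; call it $\varepsilon$. If there are no such $p$, let $\varepsilon>0$ be smaller than every value of $\lambda$ on $M\setminus0$. Extend $\lambda$ to $\Z^{P^+}$ by giving each bulk variable the value $\varepsilon$. Then \eqref{eq:tame} holds for $M^+$ and all $p\in P^+$.

Let $L$ be the graded ring whose homogeneous elements are the series $\sum c_wr^w$, $w\in\Z^{P^+}$, with finitely many terms below any given value of $\lambda(w)$. Let $\val$ denote the least value of $\lambda$ on the exponents that occur. We use the same notation for series with coefficients in a vector space. The rings $R$ and $R^+$ are closed subrings of $L$.

Write $\phi\approx r_p$ if $\phi\in L$ has the degree of $r_p$ and $\val(\phi-r_p)>\lambda(u_p)$.

\begin{lem}\label{lem:subst}
If $\phi_p\approx r_p$ for all $p\in P^+$, then $r_p\mapsto\phi_p$ extends to a graded automorphism $\Phi$ of $L$ that preserves $\val$. If $\Phi$ maps a closed subring into itself, then so does $\Phi^{-1}$.
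\end{lem}

\begin{proof}
Write $\phi_p=r_p(1+s_p)$ with $\val(s_p)>0$, and put $\Phi(r^w)=r^w\prod_p(1+s_p)^{w_p}$. Then $\id-\Phi$ raises $\val$ by at least $\min_p\val(s_p)$. So $\sum_k(\id-\Phi)^k$ converges and is inverse to $\Phi$.
\end{proof}

\subsection{Deformation theory}

Let $C$ be the Hochschild cochain complex of $\A$, with Gerstenhaber product $\circ$ and differential $\partial=[\mu,-]$. Deformations over $(B,\fm)$ are the elements $\alpha\in C\ct\fm$ of degree $2$ for which
\[\curv(\alpha):=\partial\alpha+\alpha\circ\alpha\]
vanishes. Cochains correspond to coderivations of the bar coalgebra, and $\curv(\alpha)$ corresponds to the square of $\mu+\alpha$. An operator commutes with its square, so in any characteristic
\begin{equation}\label{eq:bianchi}
\partial\curv(\alpha)+[\alpha,\curv(\alpha)]=0 .
\end{equation}
Equivalences are given by conjugating with the coalgebra automorphisms that have components $\id+\gamma$, for $\gamma\in C\ct\fm$ of degree $1$. If $\gamma\in C\ct\fm^k$, this changes $\alpha$ to $\alpha-\partial\gamma$ modulo $\fm^{k+1}$.

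The next two lemmas are versions of standard arguments: Kuranishi's construction (compare \cite{GM}) and the obstruction criterion for versality. We include proofs because we need them with curvature, with gradings and in any characteristic. In both, $(O,\fn)$ denotes a base $\Bbbk\power{x_1,\dots,x_n}$.

\begin{lem}\label{lem:kur}
Let $\tau_1,\dots,\tau_n$ be a homogeneous basis of $T$, with dual coordinates $x_i$. There are $\zeta\in C\ct\fn$ of degree $2$ and $\kappa\in\HH^\bullet\ct\fn^2$ of degree $3$ such that:
\begin{enumerate}
\item the coefficient of $x_i$ in $\zeta$ represents $\tau_i$, and for $i\ne j$ the coefficient of $x_ix_j$ in $\kappa$ is $[\tau_i,\tau_j]$;
\item if $f:O\to B$ satisfies $f(\kappa)=0$, then $f(\zeta)$ is a deformation;
\item every deformation over $B$ is equivalent to $f(\zeta)$ for some such $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose graded chain maps $i:\HH^\bullet\to C$ and $\pi:C\to\HH^\bullet$ inducing the identity on cohomology, and a homotopy $h$ with $\partial h+h\partial=1-i\pi$ and $h\partial h=h$. The equation
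\[\zeta=\textstyle\sum_jx_j\,i(\tau_j)-h(\zeta\circ\zeta)\]
has a unique solution, found order by order. Put $\kappa=\pi(\zeta\circ\zeta)$. This gives (1).

Applying $\partial$ to the equation and using \eqref{eq:bianchi}, we get
\[\curv(\zeta)=i\kappa+h\partial\curv(\zeta)=i\kappa-h[\zeta,\curv(\zeta)].\]
If $f(\kappa)=0$, it follows order by order that $\curv(f(\zeta))=0$. This is (2).

Let $\beta$ be a deformation with $h\beta\equiv0$ modulo $\fm^k$. The equivalence $\id+h\beta$ replaces it by one with $h\beta\equiv0$ modulo $\fm^{k+1}$. In the limit we may assume that $h\beta=0$. Then $\beta=i\pi\beta+h\partial\beta=i\pi\beta-h(\beta\circ\beta)$. Define $f$ by $\pi\beta=\sum_jf(x_j)\tau_j$. Uniqueness of the solution gives $\beta=f(\zeta)$, and $f(\kappa)=-\pi\partial\beta=0$. This is (3).
\end{proof}

\begin{lem}\label{lem:crit}
Let $\alpha$ be a deformation over $O/(g_1,\dots,g_\rho)$, where the $g_j\in\fn^2$ are homogeneous. Let $\tau_i$ be the class of the coefficient of $x_i$. Suppose that the $\tau_i$ form a basis of $T$, and that the brackets $[\tau_i,\tau_k]$ with $i\neq k$ span a space of dimension at least $\rho$. Then $\alpha$ is miniversal.
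\end{lem}

\begin{proof}
It suffices to treat a surjection $B'\to B$ whose kernel $J$ is killed by $\fm_{B'}$. Choose $s\ge3$ with $\fm_{B'}^s=0$ and work modulo $\fn^s$. Lift $\alpha$ to a cochain $\tilde\alpha$ over $O$. Then $\curv(\tilde\alpha)=\sum_jg_j\tilde o_j$ for some cochains $\tilde o_j$, with constant terms $o_j\in C$. Comparing coefficients of $x_ix_k$ shows that $[\tau_i,\tau_k]$ lies in the span of $o_1,\dots,o_\rho$ in $C/\partial C$. Hence the $o_j$ are linearly independent in $C/\partial C$.

Let $\beta$ be a deformation over $B'$, with an equivalence $f(\alpha)\sim\beta|_B$. Lift the equivalence to a coalgebra automorphism over $B'$ and use it to transport $\beta$. We may then assume that $\beta|_B=f(\alpha)$. Lift $f$ to $\tilde f:O\to B'$ and put $\epsilon=\tilde f(\tilde\alpha)-\beta\in C\otimes J$. Since $\tilde f(g_j)\in J$, we have
\[\partial\epsilon=\curv(\tilde f(\tilde\alpha))=\textstyle\sum_j\tilde f(g_j)\,o_j .\]
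By independence, all $\tilde f(g_j)$ vanish and $\epsilon$ is closed. Write $[\epsilon]=\sum_ic_i\tau_i$ with $c_i\in J$, and subtract $c_i$ from $\tilde f(x_i)$. This does not change $\tilde f(g_j)$, and it makes $\epsilon=\partial\gamma$ for some $\gamma\in C\otimes J$. The equivalence $\id+\gamma$ carries $\tilde f(\alpha)$ to $\beta$ and is the identity over $B$.
\end{proof}

\begin{rmk}\label{rmk:Z}
Lemma \ref{lem:crit} holds for any grading datum. Suppose that $G=\Z\oplus\Delta$. Morphism spaces of $\A$ are finite-dimensional, so the $\Z$-graded group $\HH^2$ is $\prod_{g\in\Delta}\HH^{2-g}$. This equals $T$ when $T$ is finite-dimensional. So the hypotheses of the lemma survive when we forget the $\Delta$-grading.
\end{rmk}

\subsection{Descent}

We prove Theorem \ref{thm:B}. Apply Lemma \ref{lem:kur} to the $a_p$ together with a basis of $Y$. We write $\zeta(t,y)$ and $\kappa(t,y)$, where $t=(t_p)_{p\in P'}$ and $y$ is a $Y$-valued variable.

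\begin{lem}\label{lem:lead}
For $q\in P'$, let $\phi_q\in L$ have the degree of $r_q$ and satisfy $\val(\phi_q)\ge\lambda(u_q)$. Let $\eta\neq\eta'$ be elements of $Y\otimes L_0$ of positive valuation, and let $\delta_wr^w$ be a non-zero term of lowest valuation in $\eta-\eta'$. If $p$ detects $\delta_w$ and $\phi_p\approx r_p$, then $r^{w+u_p}$ has non-zero coefficient in $\kappa(\phi,\eta)-\kappa(\phi,\eta')$.
\end{lem}

\begin{proof}
The only monomials of $\kappa$ that can contribute are $t^vy^k$ with $|k|\ge1$ and $\deg t^v=\deg r_p$. This degree is non-zero, so $v\ne0$. By \eqref{eq:tame}, $\lambda(v)\ge\lambda(u_p)$, with equality only if $v$ is some $u_q$. The contribution of $t^vy^k$ to the difference has valuation at least $\lambda(v)+\lambda(w)$, and strictly more if $|k|\ge2$. So only the monomials $t_qy_j$ affect the coefficient of $r^{w+u_p}$.

By Lemma \ref{lem:kur}(1), these contribute $\sum_q\phi_q[a_q,\eta-\eta']$. The coefficient of $r^{w+u_p}$ is therefore $[a_p,\delta_w]$ modulo $\sum_{q\ne p}[a_q,Y]$, and this is non-zero.
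\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
After rescaling the $r_p$ by constants, we may assume that all $c_p=1$. Lemma \ref{lem:kur} gives homomorphisms $f:O\to R^+$ and $f':O\to R$ that kill $\kappa$, with $\A^+\sim f(\zeta)$ and $\B\sim f'(\zeta)$.

First-order classes are invariant under equivalence. So the coefficient of $r_q$ is $1$ in $f(t_q)$, and $0$ in $f(y)$ and in $f(t_p)$ for $p\neq q$. By \eqref{eq:tame}, $f(t_p)\approx r_p$ for all $p\in P'$. In the same way $f'(t_p)\approx r_p$ for $p\in P'\cap P$, and $\val f'(t_p)\ge\lambda(u_p)$ for all $p\in P'$. Only elements of $P$ can detect. So in both parts of the theorem, Lemma \ref{lem:lead} shows:
\begin{equation}\label{eq:unique}
\text{$f'(y)$ is the only solution $\eta\in Y\otimes L_0$ of $\kappa(f'(t),\eta)=0$ with $\val(\eta)>0$.}
\end{equation}
Let $\Phi$ be the automorphism of $L$ that sends $r_p$ to $f(t_p)$ for $p\in P'$ and fixes the other $r_p$.

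(a) If $\Nef$ is nice and $p\in P'\cap P$, then $f(t_p)/r_p$ is a unit of $R^+$ and $f'(t_p)/r_p$ is a unit of $R$. The bulk variables never occur with negative exponents, and if $M=\N^P$ then no variable does. In either case $\Phi$ maps $R^+$ into itself, so it is an automorphism of $R^+$ by Lemma \ref{lem:subst}. For the same reason there is a homomorphism $\Psi:R^+\to R$ that sends $r_p$ to $f'(t_p)$ for $p\in P'$, fixes $r_p$ for $p\in P\setminus P'$, and kills the remaining bulk variables. It does not decrease $\val$.

Put $\psi=\Psi\Phi^{-1}$. Then $\psi(r_p)\approx r_p$ for $p\in P$, so $\psi|_R$ is an automorphism by Lemma \ref{lem:subst}. Also $\psi f(t)=f'(t)$, and hence $\psi f(y)=f'(y)$ by \eqref{eq:unique}. Thus $\psi_*\A^+\sim f'(\zeta)\sim\B$.

(b) Put $\eta=\Phi^{-1}(f(y))\in Y\otimes L_0$. It has positive valuation, and $\kappa(r,\eta)=0$. We claim that all its exponents lie in $\N^{P'}$.

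Let $\eta'$ be the part of $\eta$ with exponents in $\N^{P'}$, and suppose that $\eta\ne\eta'$. Let $\delta_wr^w$ be a term of lowest valuation in $\eta-\eta'$, so that $w\notin\N^{P'}$. Let $p\ne p'$ both detect $\delta_w$. By Lemma \ref{lem:lead}, the monomials $r^{w+u_p}$ and $r^{w+u_{p'}}$ occur in
\[\kappa(r,\eta)-\kappa(r,\eta')=-\kappa(r,\eta').\]
All exponents of this series lie in $\N^{P'}$. So $w+u_p$ and $w+u_{p'}$ lie in $\N^{P'}$, which forces $w\in\N^{P'}$. This contradiction proves the claim.

Thus $\eta=\eta(r)$ for a power series $\eta(t)\in Y\otimes Q$, and $\kappa(t,\eta(t))=0$. It has no linear terms. Indeed, a variable of degree $0$ has valuation $\varepsilon$, whereas $\val(\eta)=\val f(y)>\varepsilon$ by \eqref{eq:tame} and the choice of $\varepsilon$. Hence
\[\A_Q:=\zeta(t,\eta(t))\]
is a deformation with first-order classes $a_p$. Its pullback along $t\mapsto f(t)$ is $f(\zeta)\sim\A^+$. By \eqref{eq:unique} we have $\eta(f'(t))=f'(y)$, so its pullback along $t\mapsto f'(t)$ is $f'(\zeta)\sim\B$.
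\end{proof}

\subsection{Twisting}

Twisting a graded algebra by a $2$-cocycle is a familiar operation \cite{AST}. On the mirror side it is related to the non-commutative Calabi--Yau hypersurfaces of \cite{Kan}. Here the coefficients $t_p$ have weights of their own, and the equations of $S$ express that they remain central after twisting.

\begin{lem}\label{lem:twist}
Any deformation $\A_Q$ over $Q$ extends to a deformation $\A_S$ over $S$ whose first-order class in the direction $b_{kl}$ is $\pm E_k\cup E_l$.
\end{lem}

\begin{proof}
Put $\sigma(g,h)=\prod_{k<l}(1+b_{kl})^{g_kh_l}$. Form the central extension of $\Lambda$ by $\Bbbk\power{b_{kl}}^\times$ with elements $c[g]$ and product $[g][h]=\sigma(g,h)[g+h]$. The commutator of $[g]$ and $[h]$ is $z^{g\wedge h}$. Order the set $P'$, and for $w\in\N^{P'}$ put $\hat e^w=\prod_p[e_p]^{w_p}$.

Write the structure maps of $\A_Q$ as $\sum_wt^w\mu_w$. On inputs of weights $g^1,\dots,g^s$, the output of $\mu_w$ has weight $g^0=\sum_{i=1}^sg^i-\sum_pw_pe_p$. Define a unit $c_w=c_w(g^1,\dots,g^s)$ by
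\[[g^1]\cdots[g^s]=c_w\,\hat e^w\,[g^0].\]
We define the structure maps of $\A_S$ on these inputs to be $\sum_wc_wt^w\mu_w$.

Consider a term $\mu_w(\dots,\mu_v(\dots),\dots)$ of the $A_\infty$ relation. Let the inner operation have inputs of weights $g^{i+1},\dots,g^j$ and output of weight $g'$. The term acquires the factor $c'c''t^{v+w}$, where
\[[g^{i+1}]\cdots[g^j]=c'\hat e^v[g'],\qquad[g^1]\cdots[g^i]\,[g']\,[g^{j+1}]\cdots[g^s]=c''\hat e^w[g^0].\]
Substitute the first equation into $[g^1]\cdots[g^s]$, move $\hat e^v$ to the front, apply the second equation, and reorder $\hat e^v\hat e^w$ into $\hat e^{v+w}$. Only factors $[e_p]$ with $v_p>0$ need to be moved. So $c'c''$ differs from $c_{v+w}(g^1,\dots,g^s)$ by a product of commutators $z^{e_p\wedge g}$ with $v_p>0$. In $S$, each of these acts trivially on $t^v$. Hence
\[c'c''t^{v+w}=c_{v+w}(g^1,\dots,g^s)\,t^{v+w}.\]
This depends only on $v+w$ and on the inputs. The $A_\infty$ relations for $\A_S$ therefore follow from those for $\A_Q$, one value of $v+w$ at a time.

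At $b=0$ we recover $\A_Q$. At $t=0$ we have $c_0=\prod_{i<j}\sigma(g^i,g^j)$, so the coefficient of $b_{kl}$ is
\[\sum_{i<j}g^i_k\,g^j_l\;\mu(\dots)=\sum\mu(\dots,E_k(\cdot),\dots,E_l(\cdot),\dots).\]
Up to an overall sign, this is the cochain defining $E_k\cup E_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Y$ be the span of the $E_k\cup E_l$. By (A2), we can identify it with the space $\wedge^2V$ of alternating forms on $\Lambda\otimes\Bbbk$. The class $a_p$ has weight $-e_p$, so $[E_\xi,a_p]=-\xi(e_p)a_p$. Hochschild cohomology is a Gerstenhaber algebra \cite{GJ}, and the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
[a_p,y]=\pm E_{\iota_{e_p}y}\cup a_p\qquad(y\in Y).
\end{equation}
By (A3), $p$ detects $y$ whenever $\iota_{e_p}y\neq0$. The radical of a non-zero alternating form has codimension at least $2$. By (A1), at least two of the $e_p$ lie outside it. So Theorem \ref{thm:B}(b) applies and gives $\A_Q$, and Lemma \ref{lem:twist} extends it to $\A_S$.

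The first-order classes of $\A_S$ form a basis of $T$ by (A2). For $e_p\ne0$, the lattice $e_p\wedge\Lambda$ has rank $d-1$. Thus the ideal defining $S$ is generated by
\[\rho=(d-1)\cdot\#\{p\in P':e_p\ne0\}\]
homogeneous elements of order at least $2$. For each such $p$, the contraction $\iota_{e_p}$ maps $Y$ onto $e_p^\perp$, which has dimension $d-1$ by (A1). By \eqref{eq:leibniz} and (A3), the brackets $[a_p,y]$ span a space of dimension $\rho$. Lemma \ref{lem:crit} now shows that $\A_S$ is miniversal.
\end{proof}

\section{Geometric criteria}

\subsection{Toric varieties}

\begin{lem}\label{lem:toric}
Let $Z$ be a projective simplicial toric variety with boundary components $Z_j$. Suppose that $X$ lies in the smooth locus of $Z$, is transverse to the toric strata, and has $D=X\cap\bigcup_jZ_j$. Then there are finitely many effective ample $\mathbb Q$-divisors supported on $D$ such that every cone $\Nef$ containing them is tame.
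\end{lem}

\begin{proof}
Each $D_p$ is a component of $X\cap Z_{j(p)}$ for a unique $j(p)$. Let $\lambda$ be the restriction to $X$ of an ample toric divisor with positive coefficients. A rational point in the relative interior of the $j$th facet of its polytope gives a $\mathbb Q$-linearly equivalent toric divisor, with coefficient zero on $Z_j$ and positive coefficients elsewhere. Let $\lambda^j$ be its restriction. For small rational $\delta>0$, the divisors
\[\lambda\pm\delta D_q,\qquad\lambda^j,\qquad\lambda^j+\delta D_q,\qquad\lambda^j-\delta D_q\ \ (\text{for }j(q)\ne j)\]
are effective and ample. Suppose that $\Nef$ contains them.

The face $\{w\in M:\lambda^j(w)=0\}$ is then freely generated by the $u_q$ with $j(q)=j$. So each $u_p$ is indecomposable. If $w\in M$ and $\deg r^w=\deg r_p$, then $w-u_p$ comes from $H_2(X)$. Hence $\lambda(w)-\lambda(u_p)=\lambda^{j(p)}(w)\ge0$. In the case of equality, $w$ lies in the face for $j(p)$. Since $\lambda$ takes the value $\lambda(u_p)$ on each generator of that face, $w$ is one of the generators.
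\end{proof}

\subsection{Symplectic cohomology}

We use the theorem of Ganatra and Pomerleano \cite[Theorem 1.1]{GP}. It gives a multiplicative spectral sequence, graded by $H_1(U;\Z)$, from the logarithmic cohomology ring of $(X,D)$ to $SH^\bullet(U)$. When $K_X$ is trivial, its first page in degrees $1$, $2$ and $3$ is
\[H^1(U),\qquad H^2(U)\oplus\bigoplus_p\Bbbk\,\gamma_p,\qquad H^3(U)\oplus\bigoplus_pH^1(\Sigma_p)\,\gamma_p .\]
The subring $H^\bullet(U)$ is the lowest step of the filtration. The $H_1$-degree of $\gamma_p$ is given by the meridian of $D_p$, and $\xi\cdot\gamma_p=\xi|_{\Sigma_p}\gamma_p$ for $\xi\in H^1(U)$.

We also use two properties of the closed--open map. It is a graded ring homomorphism (see \cite[Proposition 5.3]{Gan} and \cite[\S6.1]{She20}). The first-order class of the $i$th bulk variable is $\CO(\beta_i|_U)$, since both count discs in $U$ with an interior point constrained by $\beta_i$ (see \cite[Theorem 5.7]{She25} and \cite[\S6.2]{She20}).

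\begin{proof}[Proof of Corollary \ref{cor:geom}]
No differential leaves degree $1$, so $SH^1=H^1(U)$ and $H^2(U)\subset SH^2$. By (C2), $SH^2/H^2(U)$ has dimension at least $|P|$. So no differential leaves degree $2$ either, and
\[\HH^2=\CO(H^2(U))\oplus\bigoplus_{p\in P}\Bbbk a_p .\]
Since $H^1(X)=0$, the $e_p$ span $\Lambda\otimes\Bbbk$, which gives (A1). The formula $[E_\xi,a_p]=-\xi(e_p)a_p$ then shows that $\xi\mapsto E_\xi$ is injective. By counting dimensions, its image is $\HH^1=\CO(H^1(U))$. By (C1), the $E_k\cup E_l$ and the bulk classes form a basis of $\CO(H^2(U))$. This gives (A2).

Let $p$ be full, with $e_p\ne0$. Multiplication of $H^1(U)$ with the part of $SH^2$ in the $H_1$-degree of $\gamma_p$ defines a map from their tensor product to $SH^3$. No differential enters degree $3$, so by fullness this map is injective on associated graded spaces. It is therefore injective. Applying $\CO$, we find that
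\[\bigoplus_{q:\ \deg r_q=\deg r_p}V\to\HH^3,\qquad(\xi_q)\mapsto\sum_qE_{\xi_q}\cup a_q\]
is injective. If every $p$ is full, this gives (A3). In general, together with \eqref{eq:leibniz}, it shows that a full $p$ detects every $y\in\wedge^2V$ with $\iota_{e_p}y\ne0$. If the full weights span, each non-zero $y$ is detected twice, as in the proof of Theorem \ref{thm:A}.

Finally, suppose that $\dim X\ge3$ and all $D_p$ are ample. The orthant is then an admissible cone, and it is tame by \S\ref{subsec:ring}. Residues identify $H^1(U)$ with $V=\ker(\Bbbk^P\to H^2(X))$. Each $D_q$ meets $D_p$, so every meridian is homologous to a loop in $\Sigma_p$. Hence every $p$ is full.

By the Lefschetz hyperplane theorem, $H^1(D_p)=0$, the map $H^2(X)\to H^2(D_p)$ is injective, and $D_p\cap D_q$ is connected. The weight spectral sequence \cite[\S3.2]{Del} then shows that double residues give an isomorphism
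\[H^2(U)/\im H^2(X)\;\cong\;\ker\Big(\bigoplus_{p<q}H^0(D_p\cap D_q)\to\bigoplus_pH^2(D_p)\Big).\]
The right side consists of the antisymmetric matrices $(b_{pq})$ with $\sum_qb_{pq}[D_q]=0$ in $H^2(X)$ for every $p$. This space is $\wedge^2V$. The double residues of $\xi\cup\xi'$ are $\xi\wedge\xi'$, up to sign. This proves (C1).
\end{proof}

\subsection{Fermat hypersurfaces}

We recall the description of $\A$ from \cite[\S7.2]{She11} and \cite{She15}; see also \cite[\S3]{SS}. Its cohomology algebra is $\wedge(\theta_1,\dots,\theta_\nu)\rtimes\Gamma$. Here $\Gamma\subset SL_\nu(\C)$ is the group of diagonal matrices of order dividing $\nu$, and after fractional shifts of the objects each $\theta_i$ has degree $(\nu-2)/\nu$. There is a minimal model with $\mu^k=0$ for $2<k<\nu$. In terms of polyvector fields, the class of $\mu^\nu$ is $\pm W$, where $W=x_1\cdots x_\nu$, and the leading term of $a_p$ is $\pm x_p^\nu$.

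The length filtration gives a multiplicative spectral sequence for $\HH^\bullet(\A)$, starting from the Hochschild cohomology of the cohomology algebra. By \cite[Proposition 4.2]{Sei15}, this is a sum of sectors indexed by $\gamma\in\Gamma$. The sector of $\gamma$ has a basis of $\Gamma$-invariant monomials $x^a\theta^K$, subject to $i\in K$ and $a_i=0$ whenever $\gamma_{ii}\ne1$. Such a monomial has length $|a|$ and degree $(2|a|+(\nu-2)|K|)/\nu$. Each degree is finite-dimensional, so the spectral sequence converges. The first non-zero differential raises length by $\nu-1$. On the sector $\gamma=1$ it is contraction with $\pm dW$.

\begin{proof}[Proof of Corollary \ref{cor:fermat}]
Let $1_K$ be the indicator vector of $K$. Invariance means that $a-1_K\equiv(c,\dots,c)$ modulo $\nu$ for some $c$. If $c\equiv-1$, which is forced when $\gamma\neq1$, then $a_i\ge\nu-1$ for $i\notin K$. The degree is then at least $2(\nu-1)-|K|\ge\nu-2\ge3$. Otherwise $a=1_K+(c,\dots,c)+\nu w$, with $0\le c\le\nu-2$ and $w\in\N^\nu$, and the degree is $|K|+2c+2|w|$. So the monomials of degree at most $2$ are
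\[1;\qquad x_i\theta_i;\qquad x_i\theta_i\,x_j\theta_j,\quad W,\quad x_p^\nu .\]

Put $V'=\{\sum_i\xi_ix_i\theta_i:\sum_i\xi_i=0\}$. After the first differential, what remains is $V'$ in degree $1$ and $\wedge^2V'\oplus\bigoplus_p\C x_p^\nu$ in degree $2$. The image of that differential in degree $3$ is divisible by $W$, so it meets $\bigoplus_px_p^\nu V'$ trivially.

Later differentials send $V'$ to length greater than $\nu$. They cannot hit $x_p^\nu$, so $a_p\ne0$. Now $\Lambda=\Z^\nu/(1,\dots,1)$, and the $e_p$ are, up to a common sign, the images of the basis vectors. So (A1) holds, and $\xi\mapsto E_\xi$ is injective as before. Since $\dim V=\dim V'$, all of $V'$ survives and $\HH^1$ consists of Euler classes. By multiplicativity, no later differential leaves degrees $1$ or $2$. This proves (A2). It also shows that $\bigoplus_px_p^\nu V'$ survives, which proves (A3).

Theorem \ref{thm:A} gives the base \eqref{eq:base}, and we put $b_{pq}=b(e_p,e_q)$. For $J\subset P$, let $Z_J$ be the linear subspace on which $t_p=0$ for $p\notin J$ and the rows of $b$ indexed by $J$ vanish. If a function vanishes on every $Z_J$, then its coefficient of $t^w$ lies in the ideal generated by the rows with $w_p>0$. So the base is the reduced union of the $Z_J$.

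If $|J|\ge\nu-2$, then $Z_J\subset Z_P=\{b=0\}$. If $|J|\le\nu-3$, then at a generic point of $Z_J$ every row outside $J$ is non-zero. So these $Z_J$ together with $Z_P$ are the irreducible components, and there are $2^\nu-\nu-\binom{\nu}{2}$ of them.
\end{proof}

\appendix

\section{Fixing the mirror map}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $F_\chi$ be the strict functor that multiplies morphisms of weight $g$ by $\chi(g)$. It is an equivalence from $f_*\mathcal C$ to $(f^{1/\chi})_*\mathcal C$. This proves one direction.

Conversely, let $F=\id+\gamma$ be an equivalence from $f_*\mathcal C$ to $f'_*\mathcal C$. Suppose that $\gamma\equiv0$ and $f\equiv f'$ modulo $\fm^k$, as is the case for $k=1$. Let $x_i$ be the variables of the base of $\mathcal C$, and $\alpha_i$ their coefficients in the structure maps. Then
\[-\partial\gamma\equiv\textstyle\sum_i\big(f'(x_i)-f(x_i)\big)\,\alpha_i\pmod{\fm^{k+1}}.\]
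The classes $[\alpha_i]$ are linearly independent. So $f\equiv f'$ and $\partial\gamma\equiv0$ modulo $\fm^{k+1}$.

By hypothesis we can write $\gamma\equiv\sum_jc_jE_{\xi_j}+\partial\delta$ modulo $\fm^{k+1}$, with $c_j\in\fm^k$ of degree $0$ and $\delta\in C\ct\fm^k$. Let $\mu_f$ denote the structure maps of $f_*\mathcal C$. The coderivation $[\mu_f,\delta]$ commutes with $\mu_f$, so its exponential $H$ is an autoequivalence of $f_*\mathcal C$. Put $\chi=\exp\sum_jc_j\xi_j$. Then $FH^{-1}F_\chi^{-1}$ is an equivalence from $(f^{1/\chi})_*\mathcal C$ to $f'_*\mathcal C$, and it is the identity modulo $\fm^{k+1}$. Also $f^{1/\chi}\equiv f'$ modulo $\fm^{k+1}$, so we can repeat the step. The product of the characters converges and carries $f$ to $f'$.
\end{proof}

\begin{rmk}
Consider Sheridan's situation, with $\Nef$ nice and all $a_p\neq0$, under the hypothesis of Theorem \ref{thm:C}. The automorphism $\Phi$ then preserves $R$, and every monomial of $R$ is a ratio of monomials in the $r_p$. So the mirror map $\psi\in\mathrm{Aut}(R)$ is unique precisely up to $\psi\mapsto\psi^\chi$. In particular its restriction to the subring of weight zero is unique. The corresponding statement in \cite[Appendix C]{She20} uses Hodge theory. It also follows that $\A_R$ is not `$R$-universal' in the sense of \cite{She20} if $\fm_0\ne0$ and some $e_p\ne0$.
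\end{rmk}

Finally we show that versality cannot hold over $R$ itself.

\begin{lem}\label{lem:sharp}
Let $\Nef$ be nice and $m=0$, and suppose that the $a_p$ with $p\in P$ form a basis of $T$. If $M\ne\N^P$, then some deformation over $R$ is not equivalent to $\psi_*\A_R$ for any endomorphism $\psi$ of $R$.
\end{lem}

\begin{proof}
Choose $w\in M$ and $p$ with $w_p<0$. Let $\B$ be the pullback of $\A_Q$ along $t_p\mapsto0$ and $t_q\mapsto r_q$ for $q\ne p$. Suppose that $\B\sim\psi_*\A_R$. By niceness, $\psi(r_q)=r_q\psi_q$ with $\psi_q\in R_0$, and the first-order classes of $\psi_*\A_R$ are $\psi_q(0)a_q$. So $\psi_q$ is a unit for $q\ne p$, and $\psi_p\in\fm$. Clearing denominators in $r^w$ shows that $r_p$ divides a monomial in the other $r_q$. Hence $\psi_p\ne0$.

Choose $\lambda$ in the interior of $\Nef$ and injective on $\Z^P$, and let $r^v$ be the leading monomial of $\psi_p$. For $u\in M\setminus 0$ with $p$th coordinate $u\cdot D_p$, the leading exponent of $\psi(r^u)$ is
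\[\vartheta(u)=u+(u\cdot D_p)\,v .\]
So $\vartheta$ preserves $M\setminus0$. From $\vartheta(v)=(1+v\cdot D_p)v$ we get $v\cdot D_p\ge0$. Every iterate $\vartheta^k(w)$ therefore has negative $p$th coordinate, and $\lambda(\vartheta^k(w))\le\lambda(w)-k\lambda(v)$. For large $k$ this contradicts the positivity of $\lambda$ on $M\setminus0$.
\end{proof}

\begin{thebibliography}{GHHPS24}

\bibitem[AST91]{AST} M. Artin, W. Schelter and J. Tate, \emph{Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[Del71]{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Fri83]{Fri83} R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983).

\bibitem[Gan13]{Gan} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GHHPS23]{GHHPS23} S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano and N. Sheridan, \emph{Integrality of mirror maps and arithmetic homological mirror symmetry for Greene--Plesser mirrors}, arXiv:2312.01949.

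\bibitem[GHHPS24]{GHHPS24} S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano and N. Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.

\bibitem[GP20]{GP} S. Ganatra and D. Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020).

\bibitem[GJ94]{GJ} E. Getzler and J. Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[GM90]{GM} W. Goldman and J. Millson, \emph{The homotopy invariance of the Kuranishi space}, Illinois J. Math. 34 (1990).

\bibitem[Kan15]{Kan} A. Kanazawa, \emph{Non-commutative projective Calabi--Yau schemes}, J. Pure Appl. Algebra 219 (2015).

\bibitem[PS22]{PS} T. Perutz and N. Sheridan, \emph{Constructing the relative Fukaya category}, arXiv:2203.15482.

\bibitem[Sch68]{Sch68} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. 130 (1968).

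\bibitem[Sei02]{Sei02} P. Seidel, \emph{Fukaya categories and deformations}, Proc. ICM (Beijing, 2002), Vol. II.

\bibitem[Sei15]{Sei15} P. Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem[She11]{She11} N. Sheridan, \emph{On the homological mirror symmetry conjecture for pairs of pants}, J. Differential Geom. 89 (2011).

\bibitem[She15]{She15} N. Sheridan, \emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}, Invent. Math. 199 (2015).

\bibitem[She18]{She18} N. Sheridan, \emph{Versality in mirror symmetry}, arXiv:1804.00616.

\bibitem[She20]{She20} N. Sheridan, \emph{Versality of the relative Fukaya category}, Geom. Topol. 24 (2020); arXiv:1709.07874.

\bibitem[She25]{She25} N. Sheridan, \emph{Constructing the big relative Fukaya category, and its open--closed maps}, arXiv:2511.01656.

\bibitem[SS21]{SS} N. Sheridan and I. Smith, \emph{Homological mirror symmetry for generalized Greene--Plesser mirrors}, Invent. Math. 224 (2021).

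\end{thebibliography}

\end{document}
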